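\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\newcommand{\hr}{\widehat\varrho}
\newcommand{\ep}{\hfill\ensuremath{\Box}}
\numberwithin{equation}{section}

\title[Long-term dynamics of the market entropy]{Long-term dynamics of the market entropy in rank-based models with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

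\begin{document}

\begin{abstract}
We determine the long-term dynamics of the market entropy in rank-based models with $n\to\infty$ companies whose growth rates, volatilities and exposures to a common noise depend on their ranks. The key is a Hopf--Lax formula that gives the capital distribution curve, up to the largest company and at arbitrarily late times, in terms of the common noise with an error of order $\log\log n$. If the curve obeys Zipf's law and the exposure of the largest companies differs from the average, then the entropy divided by $\log n$ stays random. On the time scale $\log n$ it converges to a parameter-free Markov process, the argmin process of Brownian motion, whose invariant law is the arcsine distribution. We deduce the limits of its hitting times and of the values of two functionally generated portfolios. For Pareto exponents above and below one, the limiting dynamics are, respectively, a stationary functional of the common noise and a process with Poisson--Dirichlet marginals.
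\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How a rebalanced portfolio fares against the market depends on whether capital is concentrating in the largest companies or spreading away from them. Stochastic portfolio theory, developed by \textsc{Fernholz} \cite{Fe}, makes this precise through the entropy and the diversity of the market weights $\mu_1(t),\ldots,\mu_n(t)$,
\begin{equation}
H(t):=-\sum_{i=1}^n\mu_i(t)\log\mu_i(t),\qquad D_p(t):=\bigg(\sum_{i=1}^n\mu_i(t)^p\bigg)^{1/p},\quad p\in(0,1).
\end{equation}
In U.S. data these quantities undergo large and slow swings (see \cite[Chapters 6, 7]{Fe}, \cite{CSW}). In general they are not Markov processes, even when the vector of market weights is one.

\medskip

\textsc{Almada Monter}, \textsc{Shkolnikov} and \textsc{Zhang} \cite{ASZ} raised the problem of describing the dynamics of $H(\cdot)$ and $D_p(\cdot)$ for large $n$. Building on \cite{KSh}, they showed that in rank-based models driven by independent noises these processes, once normalized, follow deterministic curves with Gaussian fluctuations of order $n^{-1/2}$. Their horizon is fixed and their capitalizations have finite moments of all orders. Two features of actual markets lie outside of that regime. Company sizes have a Pareto tail with exponent near one, a fact known as Zipf's law (see \cite{Ax}, \cite{FF}), and companies are exposed to systematic risk to a degree that depends on their size. In this paper we solve the problem over long horizons with both features present. Together they make the entropy random at the leading order and, in the limit, Markovian.

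\medskip

We work with the rank-based model with common noise of \textsc{Shkolnikov} and \textsc{Yeung} \cite{SY}, in which the logarithmic capitalizations form a weak solution of
\begin{equation}\label{sde}
\dd X_i(t)=b\big(F_t(X_i(t))\big)\dd t+\sigma\big(F_t(X_i(t))\big)\dd B_i(t)+\gamma\big(F_t(X_i(t))\big)\dd W(t),\quad i=1,\ldots,n,
\end{equation}
and $\mu_i:=e^{X_i}/\sum_je^{X_j}$. Here, $F_t(x):=\frac1n\sum_i\mathbf 1_{\{X_i(t)\le x\}}$, and $B_1,\ldots,B_n,W$ are independent standard Brownian motions. Weak existence and uniqueness follow from \cite{BP}, and the model of \cite{ASZ} is the case $\gamma\equiv0$. We mostly suppress the dependence on $n$ and write $L:=\log n$.

\begin{assumption}\label{asmp}
\begin{enumerate}[(a)]
\item The variables $X_1(0),\ldots,X_n(0)$ are i.i.d., with a law $\lambda$ that does not depend on $n$ and has finite exponential moments of all orders.
\item The functions $b,\gamma:[0,1]\to\rr$ and $\sigma:[0,1]\to(0,\infty)$ are Lipschitz.
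\item With $\overline b:=\int_0^1b$, there is a $c>0$ such that $\int_0^u(b-\overline b)\ge c\,u(1-u)$ for all $u\in[0,1]$.
\end{enumerate}
\end{assumption}

Part (c) is the usual stability condition: small companies grow faster than large ones. With $\overline\gamma:=\int_0^1\gamma$, the relevant parameters are
\begin{equation}
g:=\overline b-b(1)>0,\qquad \kappa:=\gamma(1)-\overline\gamma,\qquad \alpha:=\frac{2g}{\sigma(1)^2}.
\end{equation}
The number $\alpha$ is the long-term Pareto exponent of the capitalizations, so that Zipf's law means $\alpha=1$. The number $\kappa$ is the excess exposure of the largest companies to the common noise.

\medskip

Earlier work on large rank-based markets in the long run concerns $\gamma\equiv0$. For constant $\sigma$, the invariant law is explicit. \textsc{Chatterjee} and \textsc{Pal} \cite{CP} used it to find a phase transition at $\alpha=1$, with Poisson--Dirichlet market weights for $\alpha<1$, and \textsc{Reygner} \cite{Re} proved that it is chaotic (see also \cite{BFK}, \cite{IPS}). For general $\sigma$, \textsc{Jourdain} and \textsc{Reygner} \cite{JR2} located the same transition by sending first $n$ and then $t$ to infinity. The largest particle at a fixed time is treated in \cite{KLZ} when the interaction is confined to the drift. With common noise, laws of large numbers on finite time intervals are proved in \cite{KSa} for a rank-independent exposure and in \cite{SY} for \eqref{sde}. In economics, \cite{GLLM} shows that the tails of random growth models react slowly to changes, and \cite{Go} shows that a Pareto tail survives aggregate shocks in a model of wealth. We use the following two results from the literature.

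\begin{proposition}[cf. \cite{JR1}, Corollary 2.13; \cite{JR2}, Section 2.2]\label{propJR}
Let $\gamma\equiv0$, let $b$ and $\sigma>0$ be continuous, and let the $X_i(0)$ be i.i.d. with a fixed law having a finite first moment. Then, for each $t\ge0$, the measure $\frac1n\sum_i\delta_{X_i(t)}$ converges weakly, in probability, to a deterministic limit.
\end{proposition}

For a continuous path $w$ and $s\ge0$, let $G(s)$ be the last time at which $w$ attains its minimum over $[(s-1)_+,s]$, and set
\begin{equation}\label{hM}
h(s):=1-s+G(s),\qquad M(s):=w(s)-w(G(s)).
\end{equation}

\begin{proposition}[cf. \cite{PT}, Theorem 1.2 and Propositions 1.1, 2.3, 3.1]\label{propPT}
If $w$ is a standard Brownian motion, then the \emph{argmin process} $(h(s))_{s\ge1}$ is a stationary Feller process with the arcsine marginal density $1/(\pi\sqrt{y(1-y)})$ on $(0,1)$. Apart from upward jumps, it decreases at unit speed. Its transition kernel from $x$ over a time $s\in(0,1]$ is
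\begin{equation*}
\mathbf 1_{\{s\le x\}}\sqrt{\frac{1-x}{1-x+s}}\;\delta_{x-s}(\dd y)+\frac{\sqrt{(1-x)(s-x)_+}+\sqrt{y(y+s-1)_+}}{\pi(y+s-x)\sqrt{y(1-y)}}\,\dd y.
\end{equation*}
Moreover, the first time $\tau_*$ at which an excursion of $w$ above its running minimum reaches age $1$ satisfies $\E[\tau_*]=2$ and $\E[e^{-z\tau_*}]=\big(1+\sqrt{\pi z}\,e^z\,\mathrm{erf}(\sqrt z)\big)^{-1}$, $z>0$.
\end{proposition}

Let $Y_1\ge\cdots\ge Y_n$ be the ranked values of $X_1,\ldots,X_n$. We put $\overline X:=\frac1n\sum_iX_i$, $\hX_i:=X_i-\overline X$, $\hY_k:=Y_k-\overline X$ and $\ell_k:=\log(n/k)$. Up to a change of axes, $\ell_k\mapsto\hY_k(t)$ is the capital distribution curve. Our first main result identifies it with
\begin{equation}\label{Q}
Q(t,\ell):=\max_{0\le r\le t}\Big\{\sigma(1)\sqrt{2r\ell}-gr+\kappa\big(W(t)-W(t-r)\big)\Big\}.
\end{equation}

\begin{theorem}\label{thm1}
Let Assumption \ref{asmp} hold and $\eps>0$. There is a $C<\infty$ such that, for all large $n$ and all $t_*\ge0$, with probability at least $1-C/L$,
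\begin{equation}\label{thm1eq}
-C\log L\le\hY_k(t)-Q(t,\ell_k)\le C\log L+\eps\ell_k\,\mathbf 1_{\{t<\eps\ell_k\}}
\end{equation}
simultaneously for all $t\in[t_*,t_*+L^2]$ and all $1\le k\le n/2$.
\end{theorem}

The last term in \eqref{thm1eq} accounts for the initial condition. Formula \eqref{Q} describes the companies that left the bulk of the market $r$ units of time ago. Relative to the bulk, all of them have gained $-gr+\kappa(W(t)-W(t-r))$, and a fraction of about $e^{-\ell}$ has gained a further $\sigma(1)\sqrt{2r\ell}$. At late times the optimal $r$ is close to $\ell/(\alpha g)$ (see \eqref{square}). The curve is then the Pareto line $\ell/\alpha$ plus, approximately, a copy of the past of the common noise. At $\alpha=1$ the line gives the same capital to all logarithmic scales of ranks, and the common noise decides where the capital sits.

\begin{theorem}\label{thm2}
Let Assumption \ref{asmp} hold with $\alpha=1$ and $\kappa\ne0$. Set
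\begin{equation}\label{scales}
T:=\frac{2L}{\sigma(1)^2},\qquad \omega:=|\kappa|\sqrt T,\qquad w(s):=\frac{\kappa W(sT)}{\omega},
\end{equation}
and define $G,h,M$ from the standard Brownian motion $w$ as in \eqref{hM}.
\begin{enumerate}[(a)]
\item For every sequence $s_n\ge0$ and every $p\in(0,1)$, in probability,
\begin{equation}\label{thm2eq}
\frac{H(s_nT)}{L}-h(s_n)\longrightarrow0,\qquad
\frac{\log\big(n^{1-1/p}D_p(s_nT)\big)}{\omega}+M(s_n)\longrightarrow0.
\end{equation}
In particular, for any $t_n\ge T$, the process $(H(t_n+sT)/\log n)_{s\ge0}$ converges in the finite-dimensional distribution sense to the stationary Markov process of Proposition \ref{propPT}.
\item For $y\in(0,1)$, let $\tau^{(n)}:=\inf\{t\ge0:H(t)\le yL\}$ and $\tau:=\inf\{s\ge0:h(s)\le y\}$. Then $\tau^{(n)}/T-\tau\to0$ in probability, and $\tau$ has the law of $(1-y)\tau_*$.
\end{enumerate}
\end{theorem}

Thus, the effective number of companies $e^H$ is $n^{h+o(1)}$, with an arcsine distributed exponent $h$. Concentration builds up steadily and is undone abruptly. The next theorem completes the phase diagram. In it, $\hr^{(n)}(t):=\frac1n\sum_i\delta_{\hX_i(t)}$, $\langle f,\nu\rangle:=\int f\,\dd\nu$, $\mathcal W_1$ is the Wasserstein distance, and $W$ is extended to a two-sided Brownian motion by an independent past.

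\begin{theorem}\label{thm3}
Let Assumption \ref{asmp} hold.
\begin{enumerate}[(a)]
\item There is a measurable map $\Xi$, depending only on $b,\sigma,\gamma$, such that the stationary measure-valued process $\varrho(t):=\Xi\big((W(t)-W(t-r))_{r\ge0}\big)$ satisfies $\mathcal W_1(\hr^{(n)}(t_n),\varrho(t_n))\to0$ in probability whenever $t_n\to\infty$. If $\alpha>1$, then also, in probability and for all $p\in(0,1)$,
\begin{equation*}
\begin{split}
H(t_n)-L-\log\langle e^x,\varrho(t_n)\rangle+\frac{\langle xe^x,\varrho(t_n)\rangle}{\langle e^x,\varrho(t_n)\rangle}&\longrightarrow0,\\
n^{1-1/p}D_p(t_n)-\frac{\langle e^{px},\varrho(t_n)\rangle^{1/p}}{\langle e^x,\varrho(t_n)\rangle}&\longrightarrow0.
\end{split}
\end{equation*}
\item Suppose $\alpha<1$ and $\liminf_nt_n/L>1/(\alpha g)$. Let $(\xi_j)$ be a Poisson point process of intensity $e^{-\alpha x}\dd x$, marked by independent standard Brownian motions $Z_j$. Then the ranked market weights at the times $t_n+s$, $s\ge0$, viewed as summable sequences, converge in the finite-dimensional distribution sense to the ranked values of
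\begin{equation}\label{PD}
\frac{e^{\xi_j+\sigma(1)Z_j(s)}}{\sum_ie^{\xi_i+\sigma(1)Z_i(s)}},\quad j\ge1.
\end{equation}
Jointly with this, $H(t_n+s)$ converges to the entropy of \eqref{PD}.
\end{enumerate}
\end{theorem}

The ranked weights \eqref{PD} form a stationary process (cf. \cite{RA}) with Poisson--Dirichlet$(\alpha,0)$ marginals (cf. \cite{PY}). Hence, part (b) is a dynamic version of the result in \cite{CP}, in a setting where no formula for the invariant law is available.

\begin{rmk}
Theorem \ref{thm2} describes a window of width $L^{-1/2}$ around $\alpha=1$. Indeed, let $b$ depend on $n$, with uniform bounds and uniform constants in Assumption \ref{asmp}, and suppose that $(1-\alpha)\sqrt L$ converges. The constants in Sections \ref{sec:prelim} and \ref{sec:thm1} are then uniform as well. The convergences in probability in Theorem \ref{thm2} hold, with the same proof, for the Brownian motion with drift $w(s):=(\kappa W(sT)+(1-\alpha)Ls)/\omega$. We make no claim about the entropy in the case $\alpha=1$, $\kappa=0$, for which the error in \eqref{thm1eq} is too large.
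\end{rmk}

Theorem \ref{thm2} has consequences for functionally generated portfolios. Let $V^+(\cdot)$ be the value, relative to the market and normalized by $V^+(0)=1$, of the strategy generated additively by $H/L$ in the sense of \cite{KR}:
\begin{equation}\label{master}
V^+(t)=1+\frac{H(t)-H(0)}L+\frac1{2L}\sum_{i=1}^n\int_0^t\frac{\dd[\mu_i]}{\mu_i}.
\end{equation}
Let $V^\times(\cdot)$, with $V^\times(0)=1$, be the relative value of the equally weighted portfolio, which is generated multiplicatively by the geometric mean $S:=(\mu_1\cdots\mu_n)^{1/n}$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm2}, put $\overline\Gamma:=\frac12\int_0^1\big(\sigma^2+(\gamma-\overline\gamma)^2\big)$. Then, for every $s\ge0$, in probability,
\begin{equation}
V^+(sT)-1-G(s)\longrightarrow0,\qquad\frac{\log V^\times(sT)-\overline\Gamma sT}{\omega}+M(s)\longrightarrow0.
\end{equation}
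\end{corollary}

\begin{rmk}
The process $G$ is non-decreasing, grows only by jumps, and satisfies $s-1\le G(s)\le s$. In the limit, the entropy strategy never loses ground to the market. It stays level during the long periods of concentration and collects its whole gain when they end.
\end{rmk}

Section \ref{sec:prelim} contains comparison principles and a moment bound that is uniform in $n$ and $t$. In Section \ref{sec:thm1}, we prove Theorem \ref{thm1} by trapping the upper ranks between two systems of Brownian motions that are independent given $W$. Theorem \ref{thm2} follows in Section \ref{sec:thm2} from a localization of the market weights, similar to that of Sinai's walk in a Brownian potential \cite{Si}. Section \ref{sec:thm3} proves Theorem \ref{thm3}, using a synchronization estimate that is uniform in $n$ and a Poisson approximation. Corollary \ref{cor} is shown in Section \ref{sec:spt}.

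\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large, and $c,C\in(0,\infty)$ may change from line to line. They may depend on $b,\sigma,\gamma,\lambda$ and on fixed parameters such as $\eps$ and $A$, but never on $n$, on ranks or on times. The symbol $o(1)$ denotes a quantity tending to $0$ in probability as $n\to\infty$.

\medskip

Let $b_k,\sigma_k,\gamma_k$ be the values of $b,\sigma,\gamma$ at $(n-k+1)/n$. These are the coefficients of the $k$-th largest particle; in particular, $\sigma_1=\sigma(1)$. By the occupation time formula for $X_i-X_j$, ties occur only on a Lebesgue null set of times. By L\'evy's theorem, $W$ and $\beta_k:=\sum_i\int_0^\cdot\mathbf 1_{\{X_i=Y_k\}}\dd B_i$, $k=1,\ldots,n$, are then independent standard Brownian motions. The sum $Y_1+\cdots+Y_k$ is a convex function of $(X_1,\ldots,X_n)$ which is locally linear on $\{Y_k>Y_{k+1}\}$. It\^o's formula for its mollifications gives (cf. \cite{BG})
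\begin{equation}\label{ranked}
\dd Y_k=b_k\,\dd t+\sigma_k\,\dd\beta_k+\gamma_k\,\dd W+\dd K_k-\dd K_{k-1},\quad k=1,\ldots,n,
\end{equation}
where $K_0=K_n=0$ and the other $K_k$ are continuous, non-decreasing, and grow only when $Y_k=Y_{k+1}$.

\medskip

This is the Skorokhod problem with normal reflection in the cone $\{y_1\ge\cdots\ge y_n\}$. For any starting time $s$, any starting point in the cone and any continuous \emph{input} $z$, the problem $\dd y_k=\dd z_k+\dd K_k-\dd K_{k-1}$ has a unique solution, which depends continuously on the data \cite{Ta}. Consequently, in any dimension and for any coefficients, a solution of \eqref{ranked} has, jointly with $W$, the law of the corresponding ranked particle system and its common noise. For a solution $y$ with input $z$, we write
\begin{equation}\label{PU}
P_k:=\sum_{j\le k}(y_j-\overline y),\qquad U_k:=\sum_{j\le k}(z_j-\overline z),\qquad\varphi_k:=\frac{k(n-k)}n,\qquad0\le k\le n,
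\end{equation}
with bars denoting averages of coordinates. Then $P$ is concave in $k$, $P_0=P_n=0$, and $\dd P_k=\dd U_k+\dd K_k$. Part (a) of the next lemma is a known comparison principle (cf. \cite{Sa}).

\begin{lemma}\label{comp}
Let $y,y'$ be solutions on $[s,t]$ with inputs $z,z'$.
\begin{enumerate}[(a)]
\item If $y(s)\ge y'(s)$ and $z-z'$ is non-decreasing, both coordinatewise, then $y\ge y'$.
\item Let $\widetilde P$ be continuous in time and concave in $k$, with $\widetilde P_0,\widetilde P_n\ge0$ and $\widetilde P(s)\ge P(s)$. If $\widetilde P_k-U_k$ is non-decreasing for $0<k<n$, then $\widetilde P\ge P$ on $[s,t]$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} (a) The path $f:=y'-y$ has finite variation, and
\[
\frac12\,\dd\sum_k(f_k)_+^2\le\sum_{k<n}\big((f_k)_+-(f_{k+1})_+\big)(\dd K'_k-\dd K_k)\le0,
\]
because $f_k\le f_{k+1}$ when $K_k'$ grows and $f_k\ge f_{k+1}$ when $K_k$ grows.

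(b) Fix $\eta>0$ and let $f:=P-\widetilde P-\eta\varphi$. Suppose there is a first time, necessarily after $s$, at which $f_k=0$ for some $0<k<n$. At that time $f_{k\pm1}\le0$. As $\widetilde P+\eta\varphi$ is strictly concave, the second difference of $P$ at $k$ is negative, that is, $y_k>y_{k+1}$. So $K_k$ is constant and $f_k$ is non-increasing near that time. This contradicts $f_k<0$ at earlier times. Now let $\eta\downarrow0$. \ep

\medskip

Put $\overline b_n:=\frac1n\sum_kb_k$ and $\Theta_k:=\sum_{j\le k}(\overline b_n-b_j)$. The ratio $\Theta_k/\varphi_k$ is the average of $b_j$ over $j>k$ minus the average over $j\le k$. It differs from $\int_0^u(b-\overline b)/(u(1-u))$, $u=1-k/n$, by at most $C/n$. Hence, for some $c_0>0$ and all large $n$,
\begin{equation}\label{stab}
\Theta_k\ge c_0\varphi_k,\quad0\le k\le n.
\end{equation}

\begin{lemma}\label{lyap}
There is a $\theta>0$ such that $\mathcal V:=\frac1n\sum_i\cosh(\theta\hX_i)$ satisfies, for all $t,u\ge0$ and $y>0$,
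\begin{equation}
\E[\mathcal V(t)]\le C,\qquad\pp\Big(\sup_{[t,t+u]}\mathcal V\ge y\Big)\le\frac{C(1+u)}y.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Let $\psi(x):=\sinh(\theta x)$ and $\psi_k:=\psi(\hY_k)$. For $y>0$ and $x\in\rr$ we have $|\psi(y)-\psi(x)|\ge\psi(y)(y-x)/(2y)$. This is trivial for $x\ge y$ and for $x\in[-y,0]$, and it follows from the convexity of $\psi$ on $[0,\infty)$ in the other two cases. Averaging over $x=\hY_j$, which have mean zero, and arguing symmetrically for $y<0$, we get $\sum_j|\psi_k-\psi_j|\ge n|\psi_k|/2$. Summation by parts and \eqref{stab} now yield
\[
\sum_k(b_k-\overline b_n)\psi_k=-\sum_{k<n}\Theta_k(\psi_k-\psi_{k+1})\le-\frac{c_0}{2n}\sum_{j,k}|\psi_j-\psi_k|\le-\frac{c_0}4\sum_k|\psi_k|.
\]
Since $|\sinh|\ge\cosh-1$, It\^o's formula bounds the drift of $\mathcal V$ by $-c_0\theta(\mathcal V-1)/4+C\theta^2\mathcal V$, which is at most $C-c\mathcal V$ for a small $\theta$. By Jensen's inequality and Assumption \ref{asmp}(a),
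\begin{equation}\label{init}
\sup_n\E\big[e^{\vartheta|\hX_1(0)|}\big]\le\E\big[e^{\vartheta|X_1(0)-X_2(0)|}\big]<\infty,\quad\vartheta>0.
\end{equation}
The first bound follows. The second is the maximal inequality for the non-negative supermartingale $\mathcal V(s)+C(t+u-s)$, $s\in[t,t+u]$. \ep

\medskip

If an It\^o process $E$ has drift and volatility bounded by $\delta$, then
\begin{equation}\label{gauss}
\pp\Big(\sup_{[s,s+u]}|E-E(s)|>y\Big)\le2e^{-y^2/(8\delta^2u)},\quad y\ge2\delta u.
\end{equation}
We apply this to the $X_i$ with $\delta=C$. For a given rank $m$, we also apply it with $\delta=C(m-1)/n$ to the processes
\begin{equation}\label{err}
\dd E_i:=\mathbf 1_{\{X_i\ge Y_m\}}\big(\dd X_i-b_1\dd t-\sigma_1\dd B_i-\gamma_1\dd W\big).
\end{equation}

Finally, we record some properties of $Q$. For a given $t$, write $\Delta(r):=W(t)-W(t-r)$. Clearly, $Q(t,\cdot)$ is non-negative and non-decreasing. Completing the square gives
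\begin{equation}\label{square}
Q(t,\ell)=\frac\ell\alpha+\max_{0\le r\le t}\Big\{\kappa\Delta(r)-\big(\sqrt{gr}-\sqrt{\ell/\alpha}\big)^2\Big\}.
\end{equation}

\begin{lemma}\label{Qreg}
Fix $A\ge1$. For all $t\ge0$ and $N\ge2$, the following hold with probability at least $1-CN^{-A}$. First, $|\kappa\Delta(r)|\le gr/2+C\log N$ for all $r\in[0,t]$, so that $Q(t,0)\le C\log N$. Second, for all $\ell\ge0$, every maximizer in \eqref{Q} is at most $C(\ell+\log N)$. Third,
\begin{equation}\label{Qlip}
Q(t,\ell)-Q(t,\ell')\le C(\ell-\ell'+\log N),\quad0\le\ell'\le\ell.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} The supremum of a Brownian motion with negative drift is exponentially distributed, which gives the first claim. A maximizer $r$ then satisfies $0\le\sigma_1\sqrt{2r\ell}-gr/2+C\log N$, which gives the second. With this $r$, the left-hand side of \eqref{Qlip} is at most
\[
\sigma_1\sqrt{2r}\,\big(\sqrt\ell-\sqrt{\ell'}\big)\le C(\ell-\ell')+C\sqrt{(\ell-\ell')\log N},
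\]
and the third claim follows. \ep

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

We deduce the theorem from an estimate for a single rank and a single time, in which the error can be adapted to the rank.

\begin{proposition}\label{single}
Fix $A\ge1$ and $\eps>0$. For all $t\ge0$, $1\le k\le n/2$ and $N\in[\ell_k+2,L+2]$, with probability at least $1-CN^{-A}$,
\begin{equation}\label{singleeq}
-C\log N\le\hY_k(t)-Q(t,\ell_k)\le C\log N+\eps\ell_k\,\mathbf 1_{\{t<\eps\ell_k\}}.
\end{equation}
\end{proposition}

Granting this, cover $[t_*,t_*+L^2]$ by a grid of mesh $1/L$. Apply Proposition \ref{single} and Lemma \ref{Qreg} at all grid times, with $N=L+2$, $A=5$ and $\eps/2$ in place of $\eps$, for $k=\lfloor n/2\rfloor$ and for the powers of two up to $n/2$. These are at most $CL^4$ events, so all of them hold with probability at least $1-C/L$. By \eqref{gauss}, outside of a further event of probability $C/L$, none of $X_1,\ldots,X_n,W$ oscillates by more than $C$ on any cell of the grid. The same is then true of every $\hY_k$. It is also true of $Q(\cdot,\ell)$, $\ell\le L$, as one sees by using $t-r$ as the variable in \eqref{Q}.

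A general time can therefore be replaced by the next grid time. A general rank $k\le n/2$ lies between two selected ranks whose values of $\ell$ are within $\log2\le\ell_k$ of $\ell_k$. The monotonicity of $\hY_k$ in $k$ and \eqref{Qlip} give \eqref{thm1eq}. \ep

\medskip

\noindent\textbf{Proof of Proposition \ref{single}.} By enlarging $C$, we may assume that $N$ is large, and hence so is $n\ge e^{N-2}$. Set
\[
\ell:=\ell_k,\qquad m:=\lceil n/N^3\rceil,\qquad t_0:=(t-N^2)_+,\qquad I:=[t_0,t].
\]

\noindent\textbf{Step 1: the bulk.} We work on the event where the conclusions of Lemma \ref{Qreg} hold, together with
\begin{gather}
\sup_I\mathcal V\le N^{A+2},\label{E1}\\
|W(s)-W(s')|\le1\quad\text{for }s,s'\in I\text{ with }|s-s'|\le1/N,\label{E2}\\
\big|\overline X(t)-\overline X(t-r)-\overline br-\overline\gamma\Delta(r)\big|\le1\quad\text{for }0\le r\le t-t_0.\label{E3}
\end{gather}
This event has probability at least $1-CN^{-A}$ by Lemma \ref{lyap} and \eqref{gauss}. For \eqref{E3}, note that $\overline X(s)-\overline bs-\overline\gamma W(s)$ has drift and volatility at most $Cn^{-1/2}$. By \eqref{E1}, at any $s\in I$, at most $2nN^{A+2}e^{-\theta y}$ particles have $|\hX_i(s)|\ge y$. Since $n/m\le N^3$ and $n/k\le e^N$, it follows that
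\begin{equation}\label{bulk}
|\hY_j(s)|\le C\log N\;\;\text{for }s\in I,\ m\le j\le n/2,\qquad\#\{i:\hX_i(t_0)\ge CN\}<k/2.
\end{equation}

\noindent\textbf{Step 2: the upper bound.} Let $\ell^+:=\ell+(A+3)\log N$, and define $E_i$ by \eqref{err} with $E_i(t_0)=0$. Call the particle $i$ \emph{exceptional} if $\sup_I|E_i|>1$, or if
\[
B_i(t)-B_i(t-r)>\sqrt{2(r+1/N)\ell^+}\quad\text{for some }r\in[0,t-t_0].
\]
The first event has probability at most $2e^{-cN^4}$ by \eqref{gauss}. The second has probability at most $(N^3+1)e^{-\ell^+}$, because a Brownian motion exceeds $\sqrt{2j\ell^+/N}$ before time $j/N$ with probability at most $e^{-\ell^+}$. The expected number of exceptional particles is thus at most $CkN^{-A}$. With probability at least $1-CN^{-A}$, there are fewer than $k/2$ of them.

Let $i$ be non-exceptional. Let $s$ be the last time in $I$ with $X_i(s)\le Y_m(s)$, or $s:=t_0$ if there is none, and put $r:=t-s$. The indicator in \eqref{err} equals one on $(s,t]$, so \eqref{E3} gives
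\begin{equation}\label{last}
\hX_i(t)\le\hX_i(s)+\sigma_1\big(B_i(t)-B_i(s)\big)-gr+\kappa\Delta(r)+3.
\end{equation}
Moreover, $B_i(t)-B_i(s)\le\sqrt{2r\ell^+}+C$. We distinguish three cases.

\emph{Case 1: $X_i(s)\le Y_m(s)$.} By \eqref{bulk} and \eqref{Qlip},
\[
\hX_i(t)\le Q(t,\ell^+)+C\log N\le Q(t,\ell)+C\log N.
\]

\emph{Case 2: $s=t_0>0$.} Here $r=N^2$. By \eqref{bulk}, after discarding fewer than $k/2$ further particles, the right-hand side of \eqref{last} is at most $CN^{3/2}-gN^2/2<0\le Q(t,\ell)$.

\emph{Case 3: $s=t_0=0$.} Here $r=t$. Define
\[
\vartheta_0:=\max\Big(\frac2\eps,\frac2{\sigma_1\sqrt\eps}\Big),\qquad\vartheta:=\min\bigg(\vartheta_0,\sqrt{\frac{2\ell^+}{\sigma_1^2t}}\bigg),\qquad y:=\frac{\ell^+}\vartheta+\frac{\vartheta\sigma_1^2t}2.
\]
By \eqref{init}, $\pp(\hX_i(0)+\sigma_1B_i(t)>y)\le Ce^{-\ell^+}$. So, with probability at least $1-CN^{-A}$, this happens for fewer than $k/2$ particles, and we discard them. If $\vartheta<\vartheta_0$, then $y=\sigma_1\sqrt{2t\ell^+}$, hence $\hX_i(t)\le Q(t,\ell^+)+3$, and we conclude as in Case 1. If $\vartheta=\vartheta_0$, then $y\le\eps\ell^+$ and $t\le\eps\ell^+/2$, hence $\hX_i(t)\le Q(t,\ell)+\eps\ell^++3$. In the latter situation, $t\ge\eps\ell$ forces $\ell\le\ell^+/2$ and thus $\ell^+\le C\log N$.

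Only one of Cases 2 and 3 can occur for a given $t$. Altogether, fewer than $k$ particles violate $\hX_i(t)\le Q(t,\ell)+C\log N+\eps\ell\,\mathbf 1_{\{t<\eps\ell\}}$. This is the upper bound in \eqref{singleeq}.

\medskip

\noindent\textbf{Step 3: the lower bound.} Let $\ell^-:=\ell-(A+7)\log N$. If $\ell^-\le0$, then $Q(t,\ell)\le C\log N$ by Lemma \ref{Qreg}, and $\hY_k(t)\ge\hY_{\lfloor n/2\rfloor}(t)\ge-C\log N$ by \eqref{bulk}. We may thus assume $\ell^->0$, so that $k\le m$.

Fix a multiple $r\in[0,t-t_0]$ of $1/N$. Let $Y'$ solve the $m$-dimensional Skorokhod problem that starts from the origin at time $t-r$ and has the first $m$ inputs of \eqref{ranked}. The process $(Y_1,\ldots,Y_m)$ solves the $m$-dimensional problem with the same inputs, except that $K_m$ is added to the last one. Lemma \ref{comp}(a) gives
\begin{equation}\label{free}
Y_k(t)\ge Y_m(t-r)+Y'_k(t).
\end{equation}
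The pair $(Y'(t),\Delta(r))$ has the law of the ranked positions and the common noise, at time $r$, of an $m$-particle system with coefficients $(b_j,\sigma_j,\gamma_j)_{j\le m}$ started at the origin. The positions in that system have the form
\[
b_1r+\sigma_1B'_i(r)+\gamma_1W'(r)+E'_i(r),\quad i=1,\ldots,m,
\]
with independent Brownian motions $B'_i$, the common noise $W'$, and It\^o processes $E_i'$ whose drift and volatility are at most $CN^{-3}$. By \eqref{gauss} and Markov's inequality, fewer than $k$ indices have $|E'_i(r)|>1$, except with probability $2e^{N-cN^4}$. The number of indices with $B_i'(r)\ge\sqrt{2r\ell^-}$ is binomial, with mean at least $cme^{-\ell^-}/\sqrt N\ge ckN^{A+3}$. By Chebyshev's inequality it is at least $2k$, except with probability $CN^{-A-3}$. Therefore,
\[
\pp\Big(Y_k'(t)<b_1r+\gamma_1\Delta(r)+\sigma_1\sqrt{2r\ell^-}-1\Big)\le CN^{-A-3}.
\]
We take a union bound over the at most $N^3+1$ values of $r$ and use \eqref{free}, \eqref{bulk} and \eqref{E3}. With probability at least $1-CN^{-A}$, for all these $r$,
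\[
\hY_k(t)\ge\sigma_1\sqrt{2r\ell^-}-gr+\kappa\Delta(r)-C\log N.
\]
By Lemma \ref{Qreg}, a maximizer for $Q(t,\ell^-)$ is at most $\min(t,CN)\le t-t_0$. By \eqref{E2} and $\ell^-\le N$, rounding it down to a multiple of $1/N$ costs at most $C$. Thus $\hY_k(t)\ge Q(t,\ell^-)-C\log N$, and \eqref{Qlip} finishes the proof. \ep

\medskip

The freedom in the choice of $N$ also gives a moment bound that is needed in both of the next two sections.

\begin{lemma}\label{tight}
For $p\in(0,\alpha)$ and any sequence $t_n\ge0$, the sequence $\langle e^{px},\hr^{(n)}(t_n)\rangle$ is tight.
\end{lemma}

\noindent\textbf{Proof.} Choose $p'\in(p,\alpha)$ and $\eps>0$ with $q:=p(1/p'+2\eps)<1$. From $\sigma_1\sqrt{2r\ell}\le\ell/p'+p'\sigma_1^2r/2$ we obtain $Q(t_n,\ell)\le\ell/p'+Z$ for all $\ell$, where
\[
Z:=\max_{0\le r\le t_n}\big(\kappa\Delta(r)-(\alpha-p')\sigma_1^2r/2\big)
\]
is tight. Given $R\ge1$ and $n\ge e^R$, apply Proposition \ref{single} with $A=2$ and $N=\ell_k+2$ to all powers of two $k$ with $\ell_k\ge R$. The probabilities of failure add up to at most $C/R$. For each $j\le n$, one of these $k$ satisfies $k\le j$ and $\ell_k\le\max(\ell_j,R)+\log2$. So, with probability at least $1-C/R$, we have $p\hY_j(t_n)\le q\ell_j+pZ+C_R$ for all $j$. Since $\frac1n\sum_je^{q\ell_j}\le1/(1-q)$, the lemma follows. \ep

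\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Let $\mu_{(1)}\ge\cdots\ge\mu_{(n)}$ be the ranked market weights and $x_k:=\ell_k/L\in[0,1]$. For $\eta\ge0$, consider the sets of almost optimal time lags
\[
\mathcal R_\eta(s):=\big\{u\in[0,s\wedge1]:\;w(s)-w(s-u)\ge M(s)-\eta\big\}.
\]
All of them contain $s-G(s)=1-h(s)$. The theorem rests on the following localization result.

\begin{lemma}\label{local}
Let $\eta\in(0,1)$, $s^*>0$ and $s_n\ge0$. With probability tending to one, the following hold for all $s\in[s_n,s_n+s^*]$:
\begin{enumerate}[(i)]
\item $\big|\omega^{-1}\log\langle e^x,\hr^{(n)}(sT)\rangle-M(s)\big|\le\eta$;
\item the weights $\mu_{(k)}(sT)$ with $\mathrm{dist}(x_k,\mathcal R_\eta(s))>\eta$ add up to at most $\eta$;
\item $1-H(sT)/L$ is within $3\eta$ of the convex hull of $\mathcal R_\eta(s)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Convergence of the entropy and the diversity.} The process $u\mapsto w(s_n)-w(s_n-u)$ is a Brownian motion, and a Brownian motion has an almost surely unique maximizer on any fixed interval. Passing to subsequences along which $s_n\wedge1$ converges, we see that
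\begin{equation}\label{diam}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\pp\big(\mathrm{diam}\,\mathcal R_\eta(s_n)>\eps\big)=0,\quad\eps>0.
\end{equation}
With Lemma \ref{local}(iii), this gives the first limit in \eqref{thm2eq}. Next,
\[
\log\big(n^{1-1/p}D_p\big)=\frac1p\log\langle e^{px},\hr^{(n)}\rangle-\log\langle e^x,\hr^{(n)}\rangle.
\]
The first term on the right is non-negative by Jensen's inequality and tight by Lemma \ref{tight}. Hence, the second limit follows from Lemma \ref{local}(i). The last assertion of part (a) is then a consequence of the stationarity in Proposition \ref{propPT}.

\medskip

\noindent\textbf{Convergence of the hitting times.} Put $a:=1-y\in(0,1)$. As long as the current excursion of $w$ above its running minimum has age less than $1$, that age equals $1-h(s)$. So $\tau$ is the first time an excursion reaches age $a$, and it has the law of $a\tau_*$ by scaling.

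Almost surely, $w$ takes negative values immediately after time $0$, its local minima have distinct values, and no excursion has length exactly $a$. In particular, the lengths of the excursions completed before $\tau$ are bounded by some $a'<a$. Fix $\eps>0$. For $s\le\tau-\eps$, we then have $\mathcal R_0(s)\subset[0,\max(a',a-\eps)]$. There is also an $s'\in(\tau,\tau+\eps)$ at which the excursion straddling $\tau$ is still running and $\mathcal R_0(s')=\{a+s'-\tau\}$. By compactness and the continuity of $w$ and $M$, for all small $\eta$,
\begin{equation}\label{sep}
\mathcal R_\eta(s)\subset[0,a-4\eta]\;\text{ for all }s\le\tau-\eps,\qquad\mathcal R_\eta(s')\subset[a+4\eta,1].
\end{equation}
The law of $w$ does not depend on $n$. We can therefore choose deterministic $\eta$ and $s^*$ such that \eqref{sep} and $\tau+\eps\le s^*$ hold with probability at least $1-\eps$. Lemma \ref{local}(iii) with $s_n=0$ gives $\limsup_n\pp(|\tau^{(n)}/T-\tau|>\eps)\le\eps$, which proves part (b). \ep

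\medskip

\noindent\textbf{Proof of Lemma \ref{local}.} All $o(1)$ terms in this proof are uniform in the rank and in $s\in[s_n,s_n+s^*]$. Fix such an $s$, evaluate all processes of the market at time $sT$, and set $\Phi_k:=\hY_k-\ell_k$ and $\Phi^*:=\max_k\Phi_k$. We have $\langle e^x,\hr^{(n)}\rangle=\sum_ke^{\Phi_k}/k$, and also $\langle e^x,\hr^{(n)}\rangle\ge\frac kne^{\hY_k}=e^{\Phi_k}$ for each $k$. Thus,
\begin{equation}\label{laplace}
\Phi^*\le\log\langle e^x,\hr^{(n)}\rangle\le\Phi^*+\log(L+1),\qquad\mu_{(k)}\le\frac{e^{\Phi_k-\Phi^*}}k.
\end{equation}

Since $\alpha=1$ and $gT=L$, the substitution $r=uT$ turns \eqref{square} into
\[
\frac{Q(sT,\ell_k)-\ell_k}\omega=\max_{0\le u\le s}\Big\{w(s)-w(s-u)-\frac L\omega\big(\sqrt u-\sqrt{x_k}\big)^2\Big\}.
\]
We apply Theorem \ref{thm1} with $t_*=s_nT$ and $\eps=\min(1/8,1/(4g))$, noting that $\omega$ is of order $\sqrt L$. Every $u\in[0,1]$ is within $2/L$ of some $x_k$ with $k\le n/2$, and then $L(\sqrt u-\sqrt{x_k})^2\le2$. Taking $u=s-G(s)$, we find
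\begin{equation}\label{Philow}
\Phi^*/\omega\ge M(s)-o(1).
\end{equation}

If $sT<\eps\ell_k$, then $s<x_k/4$, and so $\eps\ell_k\le\frac L2(\sqrt u-\sqrt{x_k})^2$ for all $u\le s$. Hence, in all cases, for each $k\le n/2$ there is a $u_k\in[0,s]$ with
\begin{equation}\label{Phiup}
\frac{\Phi_k}\omega\le w(s)-w(s-u_k)-\frac L{2\omega}\big(\sqrt{u_k}-\sqrt{x_k}\big)^2+o(1).
\end{equation}
The supremum of $|w(s)-w(s-u)|/(1+u)$ over $s\in[s_n,s_n+s^*]$ and $u\in[0,s]$ is tight, while $L/\omega\to\infty$. For the ranks with $\Phi_k/\omega\ge-2$, the bound \eqref{Phiup} therefore forces $(\sqrt{u_k}-\sqrt{x_k})^2\le o(1)(1+u_k)$, that is, $u_k=x_k+o(1)$. By the uniform continuity of $w$ on $[(s_n-2)_+,s_n+s^*]$, the points $u_k':=u_k\wedge1\in[0,s\wedge1]$ satisfy
\begin{equation}\label{near}
u_k'=x_k+o(1),\qquad\Phi_k/\omega\le w(s)-w(s-u_k')+o(1).
\end{equation}
For $k>n/2$, we have $\Phi_k\le\Phi_{\lfloor n/2\rfloor}+\log3$ and $x_k=x_{\lfloor n/2\rfloor}+o(1)$. With $u_k':=u'_{\lfloor n/2\rfloor}$ for such $k$, \eqref{near} holds for every $k\le n$ with $\Phi_k/\omega\ge-1$.

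By \eqref{Philow} and \eqref{near}, $\Phi^*/\omega=M(s)+o(1)$, and (i) follows from \eqref{laplace}. If $\Phi_k\ge\Phi^*-\eta\omega/2$, then \eqref{near} shows that $u_k'\in\mathcal R_\eta(s)$ and $|x_k-u'_k|\le\eta$. By \eqref{laplace}, the other ranks have total weight at most $(L+1)e^{-\eta\omega/2}\to0$. This proves (ii).

Finally, $\mu_{(k)}\le1/k$ and Jensen's inequality give
\[
0\le H-\sum_k\mu_{(k)}\log k=\sum_k\mu_{(k)}\log\frac1{k\mu_{(k)}}\le\log(L+1).
\]
Thus $1-H/L=\sum_k\mu_{(k)}x_k+o(1)$, and (iii) follows from (ii). \ep

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

\subsection{The stationary capital distribution}

For a probability measure $\nu$ with mean zero and non-increasing quantile function $q_\nu$, put $\Lambda_\nu(x):=\int_0^xq_\nu$. The map $\nu\mapsto\Lambda_\nu$ is a bijection onto the continuous concave functions on $[0,1]$ that vanish at the endpoints. So $d(\nu,\nu'):=\|\Lambda_\nu-\Lambda_{\nu'}\|_\infty$ is a complete separable metric. It generates the same topology as $\mathcal W_1$. Indeed, $d\le\mathcal W_1$. Conversely, convergence in $d$ implies the convergence of $q_\nu$ almost everywhere and of $\int|q_\nu|=2\max\Lambda_\nu$, hence that of $q_\nu$ in $L^1$.

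For the centered empirical measure of a solution to the Skorokhod problem, $\Lambda$ interpolates linearly the values $P_k/n$ of \eqref{PU}. Since constants can be added to $\widetilde P$ in Lemma \ref{comp}(b), the distance $d$ between two solutions with the same input does not increase in time.

\medskip

\noindent\textbf{Step 1: synchronization.} Let $t\ge u$ with $u$ large. Let $Y^0$ solve \eqref{ranked} from the origin at time $t-u$, and let $\hr^{(n)}_u(t)$ be its centered empirical measure at time $t$. We claim that
\begin{equation}\label{sync}
\E\big[d\big(\hr^{(n)}(t),\hr_u^{(n)}(t)\big)\big]\le Cu^{-1/2}.
\end{equation}
Define $Y^*$ in the same way as $Y^0$, with the same noises, but with $b/2$ in place of $b$. Let $P,P^0,P^*$ be the sums \eqref{PU} for $Y,Y^0,Y^*$, and let $U$ be the sums for the input of $Y$. With $R:=\sum_j(|\hY_j(t-u)|-\sqrt u)_+$, we have
\[
P_k(t-u)\le R+\sqrt u\,\min(k,n-k)\le R+2\sqrt u\,\varphi_k.
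\]
Put $\eta:=4/(c_0\sqrt u)\le1$ and
\[
\widetilde P_k(s):=(1-\eta)P_k^0(s)+\eta P_k^*(s)+R+\frac{2(t-s)}{\sqrt u}\,\varphi_k,\quad s\in[t-u,t].
\]
This is concave in $k$ and dominates $P$ at time $t-u$. By \eqref{stab},
\[
\dd(\widetilde P_k-U_k)\ge\Big(\frac{\eta\Theta_k}2-\frac{2\varphi_k}{\sqrt u}\Big)\dd s\ge0.
\]
Two applications of Lemma \ref{comp}(b) give $P^0\le P\le\widetilde P$. Since $P^0\ge0$, it follows that $0\le P(t)-P^0(t)\le\eta P^*(t)+R$. Lemma \ref{lyap} yields $\E[R]/n\le Ce^{-\theta\sqrt u}$. The same lemma, for the drift $b/2$ and $\lambda=\delta_0$, yields $\E[\max_kP_k^*(t)]/n\le C$. This proves \eqref{sync}.

\medskip

\noindent\textbf{Step 2: finite horizons.} We need a version of the law of large numbers in \cite{SY} that identifies the limit as a function of $W$. For a continuous path $v$ on $[0,u]$ with $v(0)=0$, solve \eqref{ranked} from the origin with $v$ in place of $W$. Let $P[v]$ be the sums \eqref{PU} and $\hr^{(n)}[v]$ the centered empirical measure at time $u$.

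The second differences of $\chi_k:=\sum_{j\le k}(\gamma_j-\frac1n\sum_i\gamma_i)$ are at most $C/n$ in absolute value, and those of $\varphi$ equal $-2/n$. Hence, $\widetilde P:=P[v]+(v'-v)\chi+C\|v-v'\|_\infty\varphi$ is concave in $k$, and Lemma \ref{comp}(b) gives $P[v']\le\widetilde P$. By symmetry,
\begin{equation}\label{lipv}
d\big(\hr^{(n)}[v],\hr^{(n)}[v']\big)\le C\|v-v'\|_\infty.
\end{equation}

Let $v$ be piecewise linear. On a piece of slope $a$, the solution is a ranked particle system with drift $b+a\gamma$ and no common noise. Suppose that, at the start of the piece, its centered empirical measure converges in probability to a deterministic $\nu$ with a finite second moment. This is true for the first piece. Restarting the solution from an independent ranked i.i.d. sample of $\nu$ changes it by $o(1)$ in the metric $d$. Proposition \ref{propJR} applies to the restarted system, and its expected second moments are bounded. So, at the end of the piece, we again have convergence in $\mathcal W_1$ to a deterministic limit with a finite second moment.

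By induction, $\hr^{(n)}[v]$ converges in probability to a deterministic $\Xi_u(v)$. By \eqref{lipv} and completeness, this extends to all continuous $v$, and $\Xi_u$ is Lipschitz. As $W$ is independent of the $\beta_k$, we conclude that, for fixed $u$ and any $t_n\ge u$,
\begin{equation}\label{finite}
d\big(\hr^{(n)}_u(t_n),\varrho_u(t_n)\big)=o(1),\qquad\varrho_u(t):=\Xi_u\big(W(t-u+\cdot)-W(t-u)\big).
\end{equation}

\noindent\textbf{Step 3: conclusion.} Apply \eqref{sync} with $\lambda=\delta_0$ and $t=u'>u$, and let $n\to\infty$. By Fatou's lemma and stationarity, $\E[d(\varrho_u(t),\varrho_{u'}(t))]\le Cu^{-1/2}$ for every $t$. So $\varrho_u(t)$ converges almost surely along $u=4^j$. The limit $\varrho(t)$ has the form stated in the theorem, and $\E[d(\varrho_u(t),\varrho(t))]\le Cu^{-1/2}$. Combining this with \eqref{sync} and \eqref{finite}, we get $d(\hr^{(n)}(t_n),\varrho(t_n))=o(1)$ whenever $t_n\to\infty$. The law of $\varrho(t_n)$ does not depend on $n$, so the same holds for $\mathcal W_1$.

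Now let $1<p'<\alpha$. By Lemma \ref{tight}, $\langle e^{p'x},\hr^{(n)}(t_n)\rangle$ is tight, and by lower semicontinuity $\langle e^{p'x},\varrho(0)\rangle$ is finite almost surely. Let $f(x)$ be one of $e^{px}$, $e^x$, $xe^x$. Then $f(x\wedge R)$ is Lipschitz, and $\sup_xe^{-p'x}|f(x)-f(x\wedge R)|\to0$ as $R\to\infty$. Hence, $\langle f,\hr^{(n)}(t_n)\rangle=\langle f,\varrho(t_n)\rangle+o(1)$. Part (a) follows from the identities
\[
H-L=\log\langle e^x,\hr^{(n)}\rangle-\frac{\langle xe^x,\hr^{(n)}\rangle}{\langle e^x,\hr^{(n)}\rangle},\qquad n^{1-1/p}D_p=\frac{\langle e^{px},\hr^{(n)}\rangle^{1/p}}{\langle e^x,\hr^{(n)}\rangle},
\]
whose denominators are at least $1$. \ep

\subsection{The Poisson--Dirichlet phase}

As in \cite{RA}, the Poisson structure is created by a long stretch of independent motion. Fix $s^*>0$, consider $s\in[0,s^*]$, and put
\[
t:=t_n-\sqrt L,\qquad y_k:=\hY_k(t)-Q(t,L).
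\]

\noindent\textbf{Step 1: the configuration at time $t$.} We have $t\ge L/(\alpha g)$ and $\sup_r|\Delta(r)|/(r+L)=o(1)$. By \eqref{square}, uniformly in $\ell\le L$, it follows that $Q(t,\ell)=\ell/\alpha+o(L)$ and that every maximizer $r(\ell)$ equals $\ell/(\alpha g)+o(L)$. For $\ell'<\ell$, the definition \eqref{Q} gives
\[
\sigma_1\sqrt{2r(\ell')}\,\big(\sqrt\ell-\sqrt{\ell'}\big)\le Q(t,\ell)-Q(t,\ell')\le\sigma_1\sqrt{2r(\ell)}\,\big(\sqrt\ell-\sqrt{\ell'}\big).
\]
So $Q(t,\cdot)$ is Lipschitz on $[L/2,L]$, with derivative $1/\alpha+o(1)$ uniformly. Theorem \ref{thm1} with $\eps<1/(\alpha g)$ now shows that, uniformly in the respective ranges,
\begin{equation}\label{profile}
\alpha y_k=-\log k+o\big(\log k+\sqrt L\big),\;\;k\le\sqrt n;\qquad\alpha y_k\le-\log k+o(L),\;\;k\le n.
\end{equation}

\noindent\textbf{Step 2: reduction to independent particles.} Label the particles by their ranks at time $t$, and let $k_0:=\lfloor n^{1/4}\rfloor$. By \eqref{gauss}, with probability tending to one, no particle moves by more than $L^{7/8}$ during $[t,t_n+s^*]$, and none of the processes \eqref{err} with $m=\lfloor\sqrt n\rfloor$ moves by more than $n^{-1/4}$. By \eqref{profile}, the particles $k\le k_0$ then stay above $Y_m$. Subtract
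\[
\overline X(t)+Q(t,L)+b_1(t_n+s-t)+\gamma_1\big(W(t_n+s)-W(t)\big)
\]
from all positions at time $t_n+s$, which does not affect the market weights. The position of a particle $k\le k_0$ is then within $n^{-1/4}$ of
\[
\zeta_k(s):=y_k+\sigma_1\big(B_k(t_n+s)-B_k(t)\big).
\]
The position of a particle $k>k_0$ is at most $y_k+o(L)$. By \eqref{profile}, $\sum_{k>k_0}e^{p(y_k+o(L))}=o(1)$ for every $p>\alpha$.

\medskip

\noindent\textbf{Step 3: Poisson approximation.} We condition on the past up to time $t$, and may thus treat the $y_k$ as deterministic numbers satisfying \eqref{profile}. The variables $\zeta_k(0)$, $k\le k_0$, are independent and Gaussian with variance $v:=\sigma_1^2\sqrt L$. Let $f$ be the sum of their densities. The function
\[
a\mapsto\frac{\log f(av)}v+\frac{a^2}2=\frac1v\log\sum_{k\le k_0}e^{ay_k-y_k^2/(2v)}-\frac{\log(2\pi v)}{2v}
\]
is convex. If $\log k=\alpha vz$, then $y_k=-vz+o(v(1+z))$ by \eqref{profile}. Grouping the ranks by the integer part of $\log k$, and using $\log k_0/v\to\infty$, we see that the function converges pointwise to
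\[
\sup_{z\ge0}\big((\alpha-a)z-z^2/2\big)=(\alpha-a)_+^2/2.
\]
By convexity, the derivatives converge locally uniformly as well. Thus, locally uniformly in $a\le\alpha$,
\begin{equation}\label{slope}
v^{-1}\log f(av)\to\alpha^2/2-\alpha a,\qquad(\log f)'(av)\to-\alpha.
\end{equation}
Consequently, there are $z_n=(\alpha/2+o(1))v$ with $f(z_n)=1$, and $f(z_n+x)\to e^{-\alpha x}$ locally uniformly. Since $y_k\le y_1=o(v)$, we also have $\max_k\pp(\zeta_k(0)\ge z_n-R)\to0$ for each $R$. By the Poisson limit theorem for null arrays, the points $\zeta_k(0)-z_n$, marked by the i.i.d. paths $\zeta_k(\cdot)-\zeta_k(0)$, converge on compact intervals to the points $\xi_j$ marked by $\sigma_1Z_j$.

It remains to control the two tails. For $x\ge z_n$, we have $(\log f)'(x)\le(y_1-x)/v\le-\alpha/4$. The expected number of points above $z_n+R$ is thus at most $Ce^{-\alpha R/4}$. For $p>p'>\alpha$ and $a>p'^2/(2(p-p'))$, we use \eqref{slope} on $[-av,z_n]$ to get, for large $n$,
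\[
\int_{-\infty}^{z_n-R}e^{p(x-z_n)}f(x)\,\dd x\le\int_{-\infty}^{-R}e^{(p-p')x}\,\dd x+e^{-(p-p')av}\sum_{k\le k_0}e^{p'y_k+p'^2v/2}.
\]
The last term tends to zero, because $\sum_ke^{p'y_k}\le e^{o(v)}$ by \eqref{profile}. By the independence of the marks, for every $p>\alpha$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\;\E\bigg[\sum_{k\le k_0}e^{p(\zeta_k(s)-z_n)}\,\mathbf 1_{\{\zeta_k(0)<z_n-R\}}\bigg]=0.
\]
The analogous statement for the Poisson process is immediate, and the particles $k>k_0$ are negligible by Step 2 and $z_n>0$.

Finally, $(1+|x|)e^x\le C(e^{px}+e^{2x})$ for a fixed $p\in(\alpha,1)$. So the sums of $e^x$ and of $xe^x$ over all positions, shifted by $z_n$, converge jointly with the ranked positions at any finite set of times $s$. Part (b) follows, since $H=\log\sum e^x-\sum xe^x/\sum e^x$. \ep

\section{Applications in stochastic portfolio theory}\label{sec:spt}

The value of a functionally generated portfolio is determined by its generating function and an excess growth term. Lemma \ref{local} controls both, because it locates the ranks that carry the capital.

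\medskip

\noindent\textbf{Proof of Corollary \ref{cor}.} By It\^o's formula, $\frac12\sum_i\dd[\mu_i]/\mu_i=\Gamma(t)\,\dd t$, with the uniformly bounded rate
\begin{equation}\label{egr}
\Gamma:=\frac12\sum_k\mu_{(k)}(1-\mu_{(k)})\sigma_k^2+\frac12\sum_k\mu_{(k)}\Big(\gamma_k-\sum_j\mu_{(j)}\gamma_j\Big)^2.
\end{equation}
Fix $u>0$. Almost surely, $h(u)\in(0,1)$. By Lemma \ref{local}(ii) and \eqref{diam}, all but $o(1)$ of the weight at time $uT$ is carried by ranks $k=n^{h(u)+o(1)}$. For these ranks, $\mu_{(k)}\le1/k=o(1)$, $\sigma_k=\sigma_1+o(1)$ and $\gamma_k=\gamma_1+o(1)$. Hence $\Gamma(uT)=\sigma_1^2/2+o(1)$, and by bounded convergence
\[
\frac1L\int_0^{sT}\Gamma(t)\,\dd t=\frac2{\sigma_1^2}\int_0^s\Gamma(uT)\,\dd u=s+o(1).
\]
We insert this into \eqref{master} and use Theorem \ref{thm2}(a) at the times $s$ and $0$:
\[
V^+(sT)=1+h(s)-h(0)+s+o(1)=1+G(s)+o(1).
\]

For the equally weighted portfolio, the master formula of \cite[Chapter 3]{Fe} reads $\log V^\times(t)=\log(S(t)/S(0))+\Gamma_nt$. Here, $\Gamma_n=\overline\Gamma+O(1/n)$ is the expression \eqref{egr} with all weights equal to $1/n$. Since $\log(nS)=-\log\langle e^x,\hr^{(n)}\rangle$ and $M(0)=0$, the second assertion follows from Lemma \ref{local}(i). \ep

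\begin{thebibliography}{99}

\bibitem{ASZ} S.~A. Almada Monter, M. Shkolnikov, J. Zhang. Dynamics of observables in rank-based models and performance of functionally generated portfolios. \emph{Ann. Appl. Probab.} 29, 2019. arXiv:1802.03593.

\bibitem{Ax} R. Axtell. Zipf distribution of U.S. firm sizes. \emph{Science} 293:1818--1820, 2001.

\bibitem{BFK} A. Banner, R. Fernholz, I. Karatzas. Atlas models of equity markets. \emph{Ann. Appl. Probab.} 15:2296--2330, 2005.

\bibitem{BG} A. Banner, R. Ghomrasni. Local times of ranked continuous semimartingales. \emph{Stochastic Process. Appl.} 118:1244--1253, 2008.

\bibitem{BP} R. Bass, \'E. Pardoux. Uniqueness for diffusions with piecewise constant coefficients. \emph{Probab. Theory Related Fields} 76:557--572, 1987.

\bibitem{CSW} S. Campbell, Q. Song, T.-K.~L. Wong. Macroscopic properties of equity markets: stylized facts and portfolio performance. arXiv:2409.10859.

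\bibitem{CP} S. Chatterjee, S. Pal. A phase transition behavior for Brownian motions interacting through their ranks. \emph{Probab. Theory Related Fields} 147:123--159, 2010.

\bibitem{Fe} E.~R. Fernholz. \emph{Stochastic Portfolio Theory}. Springer, 2002.

\bibitem{FF} R.~T. Fernholz, R. Fernholz. Zipf's law for Atlas models. \emph{J. Appl. Probab.} 57, 2020.

\bibitem{GLLM} X. Gabaix, J.-M. Lasry, P.-L. Lions, B. Moll. The dynamics of inequality. \emph{Econometrica} 84:2071--2111, 2016.

\bibitem{Go} M. Gomez. Wealth inequality and asset prices. \emph{Rev. Econ. Stud.}, 2025.

\bibitem{IPS} T. Ichiba, S. Pal, M. Shkolnikov. Convergence rates for rank-based models with applications to portfolio theory. \emph{Probab. Theory Related Fields} 156:415--448, 2013.

\bibitem{JR1} B. Jourdain, J. Reygner. Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1:455--506, 2013.

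\bibitem{JR2} B. Jourdain, J. Reygner. Capital distribution and portfolio performance in the mean-field Atlas model. \emph{Ann. Finance} 11:151--198, 2015.

\bibitem{KR} I. Karatzas, J. Ruf. Trading strategies generated by Lyapunov functions. \emph{Finance Stoch.} 21:753--787, 2017.

\bibitem{KSa} P. Kolli, A. Sarantsev. Large rank-based models with common noise. \emph{Statist. Probab. Lett.} 151, 2019.

\bibitem{KSh} P. Kolli, M. Shkolnikov. SPDE limit of the global fluctuations in rank-based models. \emph{Ann. Probab.} 46, 2018.

\bibitem{KLZ} N. Kolliopoulos, M. Larsson, Z. Zhang. Propagation of chaos for maxima of particle systems with mean-field drift interaction. \emph{Probab. Theory Related Fields} 187, 2023.

\bibitem{PT} J. Pitman, W. Tang. The argmin process of random walks, Brownian motion and L\'evy processes. \emph{Electron. J. Probab.} 23, paper no. 60, 2018.

\bibitem{PY} J. Pitman, M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25:855--900, 1997.

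\bibitem{Re} J. Reygner. Chaoticity of the stationary distribution of rank-based interacting diffusions. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{RA} A. Ruzmaikina, M. Aizenman. Characterization of invariant measures at the leading edge for competing particle systems. \emph{Ann. Probab.} 33:82--113, 2005.

\bibitem{Sa} A. Sarantsev. Comparison techniques for competing Brownian particles. \emph{J. Theoret. Probab.} 32, 2019.

\bibitem{SY} M. Shkolnikov, L.~C. Yeung. From rank-based models with common noise to pathwise entropy solutions of SPDEs. arXiv:2406.07286.

\bibitem{Si} Ya.~G. Sinai. The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.} 27:256--268, 1982.

\bibitem{Ta} H. Tanaka. Stochastic differential equations with reflecting boundary condition in convex regions. \emph{Hiroshima Math. J.} 9:163--177, 1979.

\end{thebibliography}

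\end{document}
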